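\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[The dimensional crossover on arbitrary defected grids]{A geometric characterization of the dimensional crossover for NLS ground states on arbitrary defected grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

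\begin{document}

\begin{abstract}
For every infinite connected subgraph of the square grid, we characterize the powers $p\in(2,6)$ at which the nonlinear Schr\"odinger energy has a positive critical mass. All of $[4,6)$ is critical if and only if every vertex emits a unit current that decays like the inverse distance in mean square. The two-dimensional Sobolev inequality is equivalent to the pointwise version of this condition. For $p>4$ we compute the critical mass of a general metric graph, up to constants depending only on $p$, from the volume of resistance balls. If the bounded defects are uniformly bounded, the variational crossover and the Sobolev inequality are both equivalent to a twisted cone condition on the unbounded defects. In general they are not equivalent: the crossover forces only a logarithmic isoperimetric inequality, and this is sharp. We also determine all possible sets of critical powers, and we prove that periodic channels attached to any grid of uniformly superlinear growth rule out ground states of small mass.
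\end{abstract}

\maketitle

\section{Introduction and main results}

A metric graph looks like a line at small distances, while at large distances it may resemble a space of another dimension. The focusing nonlinear Schr\"odinger (NLS) equation is sensitive to both scales. Let $\M$ be a connected, noncompact, locally finite metric graph with edge lengths bounded away from zero. Standing waves on $\M$ solve $u''+|u|^{p-2}u=\lambda u$ on the edges, with Kirchhoff conditions at the vertices. The \emph{ground states} of mass $\mu$ are the minimizers in
\[
\E_\M(\mu):=\inf\big\{E(u,\M):u\in H^1(\M),\ \|u\|_2^2=\mu\big\},\qquad
E(u,\M):=\frac12\int_\M|u'|^2-\frac1p\int_\M|u|^p .
\]
We refer to \cite{AST,KNP} for background, and we always take $p\in(2,6)$. The \emph{critical mass} and the set of \emph{critical powers} are
\[
\mu_{p,\M}:=\sup\{\mu\ge0:\E_\M(\mu)\ge0\},\qquad \PP(\M):=\{p\in(2,6):\mu_{p,\M}>0\}.
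\]

On the line no $p<6$ is critical. Adami, Dovetta, Serra and Tilli \cite{ADST} discovered that the square grid $\Gamma\subset\R^2$, with vertex set $\Z^2$, satisfies
\begin{equation}\label{cross}
\PP(\Gamma)=[4,6).
\end{equation}
They derived this \emph{dimensional crossover} from the two-dimensional Sobolev inequality
\begin{equation}\label{sob}
\|u\|_2\le S\|u'\|_1\qquad\forall u\in W^{1,1}.
\end{equation}
They also showed that there are no ground states below the critical mass, and that
\begin{itemize}
\item[(E)] for every $p\in(2,6)$ ground states exist at all masses above the critical one, and also at the critical mass if $p$ is an interior point of $\PP$.
\end{itemize}
Other periodic graphs are treated in \cite{ADR,SV}.

Dovetta and Tentarelli \cite{DT} posed the problem of classifying the sets of edges whose removal from $\Gamma$ preserves the crossover. Here a \emph{defected grid} is any connected subgraph $\G\subset\Gamma$ with infinitely many edges; unlike \cite{DT}, we impose no growth condition. Its \emph{faces} are the components of $\R^2\setminus\G$, and its \emph{defects} are the faces that are not unit squares. It is proved in \cite{DT} that \eqref{sob} is equivalent to an isoperimetric inequality and holds if the defects are uniformly bounded. Sufficient conditions are given there for unbounded defects.

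Recently Borrelli, Cangiotti, Dovetta and Tentarelli \cite{BCDT} began the study of ground states in the presence of unbounded defects. They obtained \eqref{cross} and (E) on the half-grid and on the quarter-grid. On a half-grid with a half-ladder attached, they proved nonexistence for small and for large masses. They ask which geometric properties make a one-dimensional region prevail over a two-dimensional one, and they point out that the failure of \eqref{sob} does not by itself decide the variational problem.

In all these works the crossover is obtained through \eqref{sob}. In this paper we characterize $\PP(\G)$ for every defected grid, and we determine how it is related to \eqref{sob}.

Orient the edges of $\G$. A \emph{unit current with source at the vertex $x$} is a function $\theta$, constant on each edge, whose net outflow is $1$ at $x$ and $0$ at every other vertex. With $|\cdot|$ the Euclidean norm, set
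\[
A_0(x):=\{y\in\G:|y-x|<1\},\qquad A_j(x):=\{y\in\G:2^{j-1}\le|y-x|<2^j\}\quad(j\ge1).
\]

\begin{theorem}[Characterization of the crossover]\label{thm:current}
Let $\G$ be any defected grid.
\begin{enumerate}[label=(\roman*)]
\item $\PP(\G)=[4,6)$ if and only if there is $C_0$ such that every vertex $x$ is the source of a unit current $\theta$ with
\begin{equation}\label{cur2}
\|\theta\|_{L^2(A_j(x))}\le C_0\qquad\forall j\ge0.
\end{equation}
\item $\G$ supports \eqref{sob} if and only if there is $C_0$ such that every vertex $x$ is the source of a unit current $\theta$ with
\begin{equation}\label{curinf}
\|\theta\|_{L^\infty(A_j(x))}\le C_0\,2^{-j}\qquad\forall j\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

Both conditions ask that $\theta$ decay like the field of a point source in the plane. The variational problem needs this only in mean square, whereas the Sobolev inequality needs it on every edge.

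No power $p<4$ is critical on a defected grid, and $4$ is critical exactly when all of $[4,6)$ is (Lemma \ref{lem:basic}). The remaining powers are governed by the effective resistance and the volume of its balls:
\begin{gather*}
R(x,y):=\sup\big\{|u(x)-u(y)|^2:u\in H^1_{\rm loc}(\M),\ \|u'\|_2\le1\big\},\\
V_\M(r):=\inf_{x\in\M}\big|\{y\in\M:R(x,y)<r\}\big| ,
\end{gather*}
where $|A|$ is the length of a set $A$.

\begin{theorem}[The critical mass for $p>4$]\label{thm:res}
For every $p\in(4,6)$ there is $C_p$ such that, on every metric graph $\M$ as above,
\[
C_p^{-1}\inf_{r>0}\frac{V_\M(r)^{p-4}}{r^2}\le\mu_{p,\M}^{\,p-2}\le C_p\inf_{r>0}\frac{V_\M(r)^{p-4}}{r^2}.
\]
In particular, $p$ is critical if and only if $V_\M(r)\ge c\,r^{2/(p-4)}$ for some $c>0$ and all $r>0$.
\end{theorem}

When the only large defects are unbounded, these criteria can be read off from their shape. Let $\U$ be the union of the unbounded defects, and put
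\[
\delta(z):=1+\dist(z,\U),\qquad d_\delta(x,y):=\inf\Big\{\int_\gamma\frac{ds}{\delta}:\gamma\text{ a path in $\G$ from $x$ to $y$}\Big\}.
\]

\begin{theorem}[Unbounded defects]\label{thm:john}
Let $\G$ be a defected grid with $\U\ne\emptyset$ whose bounded defects have uniformly bounded diameter. The unbounded defects are arbitrary in shape and number. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\G$ supports \eqref{sob};
\item $\PP(\G)=[4,6)$;
\item there is $C_J\ge1$ such that every vertex $x$ is the origin of an infinite simple path $\gamma\subset\G$ with $|z-x|\le C_J\,\delta(z)$ for all $z\in\gamma$.
\end{enumerate}
Moreover, $p\in(4,6)$ is critical if and only if there is $c>0$ such that, for every vertex $x$ and every $r\ge1$, at least $c\,r^{2/(p-4)}$ vertices $y$ satisfy $d_\delta(x,y)\le r$.
\end{theorem}

Condition (c) says that each vertex is the tip of an infinite twisted cone avoiding the unbounded defects. In this class, therefore, the failure of \eqref{sob} has an exact variational counterpart: for $p=4$ the ground state level is negative at every mass. If arbitrarily large bounded defects are allowed, this is false.

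\begin{theorem}[Crossover without Sobolev inequalities]\label{thm:gap}
For a finite nonempty set $A$ of vertices, let $\partial A$ be the set of edges of $\G$ with exactly one endpoint in $A$.
\begin{enumerate}[label=(\roman*)]
\item If $\PP(\G)=[4,6)$, then there is $c>0$ such that $\#\partial A\ge c\log\#A$ for every $A$.
\item There is a defected grid satisfying $\PP(\G)=[4,6)$ and \textup{(E)} that contains sets $A_k$ with $\#A_k\to\infty$ and $\#\partial A_k\le\log\#A_k$. On this grid the inequality $\|u\|_q\le C\|u'\|_1$ fails for every $q<\infty$.
\end{enumerate}
\end{theorem}

The crossover can also survive in part.

\begin{theorem}[Partial crossover]\label{thm:horn}
The sets $\PP(\G)$, as $\G$ ranges over all defected grids, are exactly the empty set and the intervals $[p_*,6)$ and $(p_*,6)$ with $p_*\in[4,6)$. Each of them occurs for a grid that has a single defect and satisfies \textup{(E)}.
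\end{theorem}

It is asked in \cite[Section 2.2]{DT} whether a subgraph of $\Gamma$ without quadratic volume growth can retain any feature of the crossover. By Lemma \ref{lem:growth} it can retain neither \eqref{sob} nor the critical power $4$. The grids of Theorem \ref{thm:horn} with $p_*>4$ show that it can retain a continuum of critical powers.

Our last result answers the question of \cite{BCDT} for periodic channels and small masses. Let $\LL$ be a defected grid that is invariant under a translation $\tau\in\Z^2\setminus\{0\}$ and lies in a strip parallel to $\tau$. A \emph{channel} of $\LL$ is the subgraph $\CC$ formed by the edges whose midpoint $y$ satisfies $y\cdot\tau\ge b$, for a given $b$. Its \emph{mouth} is the finite set of vertices that it shares with the other edges of $\LL$.

\begin{theorem}[Nonexistence for small mass]\label{thm:channel}
Let $\B$ be a defected grid with $V_\B(r)/r\to\infty$ as $r\to\infty$. Let $\G=\B\cup\CC_1\cup\dots\cup\CC_m$, $m\ge1$, where the $\CC_i$ are disjoint channels of periodic grids $\LL_i$ and $\CC_i\cap\B$ is the mouth of $\CC_i$. Then for every $p\in(2,6)$ and all sufficiently small $\mu>0$ one has $\E_\G(\mu)=\min_i\E_{\LL_i}(\mu)$, and there is no ground state of mass $\mu$.
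\end{theorem}

The hypothesis holds whenever $\PP(\B)\ne\emptyset$, by Theorem \ref{thm:res}. It also holds whenever the metric balls of $\B$ grow superlinearly, uniformly in the centre. Theorems 1.2 and 1.4(i) of \cite{BCDT} are the case of one half-ladder attached to a half-grid with finitely many edges removed.

Theorems \ref{thm:current}--\ref{thm:john} concern the ground state level. Its attainment cannot be decided by large-scale geometry alone, since finitely many edges can change it \cite[Theorems 1.3 and 1.4]{BCDT}. We do not address intermediate masses on the graph of \cite{BCDT}, nor attainment at the critical mass when $p=\min\PP(\G)$.

Several of our tools come from analysis on manifolds and Euclidean domains. Lemma \ref{lem:FK} is the truncation argument of \cite{BCLS}. It reduces criticality to a Faber--Krahn inequality, which in turn is known to be equivalent to heat kernel decay \cite{Gr}. That such decay does not imply the corresponding isoperimetric inequality was shown on manifolds by Coulhon and Ledoux \cite{CL}. Theorem \ref{thm:current} is in the spirit of Lyons' flow criterion for transience \cite{Ly} and of the duality between pencils of curves and Poincar\'e inequalities \cite{FO}. Its main step is Proposition \ref{prop:point}, which does not assume a Poincar\'e inequality.

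The lower bound in Theorem \ref{thm:res} is a familiar argument for resistance forms \cite{Ki}. The upper bound uses the covering argument of \cite{Ku,BCK}, with a choice of scale that removes the volume doubling hypothesis. Theorem \ref{thm:john} is a counterpart of theorems of Buckley and Koskela \cite{BK1,BK2} on Euclidean domains (see also \cite{WYZ}), and we use their idea of separating balls.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:pre} relates critical masses to Faber--Krahn inequalities.
\item Sections \ref{sec:cur}, \ref{sec:res} and \ref{sec:john} prove the characterizations, Theorems \ref{thm:current}--\ref{thm:john}.
\item Section \ref{sec:ex} gives an existence criterion and proves Theorems \ref{thm:gap} and \ref{thm:horn}.
\item Section \ref{sec:ch} proves Theorem \ref{thm:channel}.
\end{itemize}

\section{Preliminary results on critical masses}\label{sec:pre}

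Set $\sigma:=(p-2)/2\in(0,2)$ and $s(u):=|\{u\ne0\}|$. We write $d$ for the path distance and $H^1_c$ for the compactly supported functions in $H^1$, which are dense in $H^1$ and in $W^{1,1}$. Positive constants $c,C$ may depend on the graph and on $p$, but never on functions, points or scales. Integration along a path gives the usual one-dimensional estimates
\begin{gather}
\|u\|_\infty^2\le2\|u\|_2\|u'\|_2,\qquad \|u\|_p^p\le4\|u\|_2^{2+\sigma}\|u'\|_2^\sigma,\label{1d}\\
\|u\|_2^2\le s(u)^2\|u'\|_2^2.\label{triv}
\end{gather}
If $v$ has mass $\nu>0$, then using $\sqrt{\mu/\nu}\,v$ as a competitor gives
\begin{equation}\label{scal}
\frac12\|v'\|_2^2-\frac1p\Big(\frac\mu\nu\Big)^\sigma\|v\|_p^p\ge\frac\nu\mu\,\E_\M(\mu).
\end{equation}
Hence
\begin{equation}\label{scal2}
E(v,\M)\ge\frac\nu\mu\,\E_\M(\mu)\quad\text{if }\nu\le\mu,\qquad\text{with strict inequality if }0<\nu<\mu .
\end{equation}

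Let $K_p,F_p\in(0,\infty]$ be the best constants in
\begin{gather}
\|u\|_p^p\le K_p\|u\|_2^{p-2}\|u'\|_2^2\qquad\forall u\in H^1(\M),\label{GN}\\
\|u\|_2^2\le F_p\,s(u)^\sigma\|u'\|_2^2\qquad\forall u\in H^1_c(\M).\label{FK}
\end{gather}
Directly from the definitions, $\mu_{p,\M}^\sigma=p/(2K_p)$. Moreover, all functions of mass $\mu\in(0,\mu_{p,\M})$ have positive energy.

\begin{lemma}\label{lem:FK}
One has $F_p\le K_p\le4^pF_p$. Thus $p$ is critical if and only if $F_p<\infty$.
\end{lemma}

\begin{proof}
The first inequality follows from H\"older's inequality $\|u\|_2^p\le s(u)^\sigma\|u\|_p^p$. For the second, let $0\le u\in H^1_c$ and put
\begin{equation}\label{trunc}
u_k:=\min\{(u-2^k)_+,2^k\},\qquad s_k:=|\{u>2^k\}|\le4^{-k}\|u\|_2^2\qquad(k\in\Z).
\end{equation}
By \eqref{FK}, $4^ks_{k+1}\le F_ps_k^\sigma\|u_k'\|_2^2$, so $2^{kp}s_{k+1}\le F_p\|u\|_2^{p-2}\|u_k'\|_2^2$. Sum over $k$ and use $\|u\|_p^p\le\sum_k2^{(k+2)p}s_{k+1}$.
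\end{proof}

Now let $\G$ be a defected grid. Euclidean discs satisfy
\begin{equation}\label{vol}
|\G\cap B(z,r)|\le12r^2\qquad(r\ge1).
\end{equation}
For $r\ge1$ and $\varrho\ge2r$ we use the cutoff functions
\[
\eta_{z,r}(y):=\min\Big\{1,\Big(2-\frac{|y-z|}r\Big)_+\Big\},\qquad
\chi_{z,r,\varrho}(y):=\min\Big\{1,\frac{\log_+(|y-z|/r)}{\log(\varrho/r)}\Big\}.
\]
Applying \eqref{vol} on dyadic annuli, we get
\begin{equation}\label{cut}
\|\eta_{z,r}'\|_2^2\le48,\qquad\|\chi_{z,r,\varrho}'\|_2^2\le\frac C{\log(\varrho/r)}.
\end{equation}

\begin{lemma}\label{lem:basic}
On a defected grid, $\E_\G\le0$ and $\PP(\G)\subset[4,6)$. If $p\in\PP(\G)$, then $[p,6)\subset\PP(\G)$.
\end{lemma}

\begin{proof}
Let $v(r):=|\G\cap B(0,r)|$, which tends to infinity. Normalizing $\eta_{0,r}$ and letting $r\to\infty$ gives $\E_\G\le0$. By \eqref{FK} and \eqref{cut}, $v(r)\le48F_p\,v(2r)^\sigma$. If $F_p<\infty$ and $\sigma<1$, then $v(2r)\ge8v(r)$ for all large $r$, contradicting \eqref{vol}. For the last claim, use \eqref{FK} when $s(u)\ge1$ and \eqref{triv} when $s(u)\le1$.
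\end{proof}

In particular, a defected grid has no ground states below its critical mass. Note also that, by \eqref{triv}, it is enough to check \eqref{FK} when $s(u)\ge1$.

\section{Currents: proof of Theorem \ref{thm:current}}\label{sec:cur}

A locally integrable function $\theta$ is a unit current with source $x$ if and only if
\begin{equation}\label{div}
\int_\G\theta\,u'=-u(x)\qquad\forall u\in H^1_c(\G).
\end{equation}
We construct currents by duality from the following pointwise estimates.

\begin{proposition}\label{prop:point}
Let $x$ be a vertex and $u\in H^1_c(\G)$. If $4\in\PP(\G)$, then
\begin{equation}\label{point2}
|u(x)|\le C\sum_{j\ge0}\|u'\|_{L^2(A_j(x))}.
\end{equation}
If \eqref{sob} holds, then
\begin{equation}\label{point1}
|u(x)|\le C\int_\G\frac{|u'(y)|}{1+|x-y|}\,dy.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $u\ge0$. Write $A_j=A_j(x)$ and $\ep=1/N$, where $N\ge2$ is an integer to be chosen. Define
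\[
m_j:=\min\big\{t\ge0:|A_j\cap\{u>t\}|\le\ep4^j\big\}.
\]
Then $m_j=0$ for large $j$. The set $A_0$ consists of the edges at $x$, so $|A_0|>\ep$ and $m_0\ge\inf_{A_0}u$. Therefore, for $q=1,2$,
\begin{equation}\label{tele}
u(x)\le\|u'\|_{L^q(A_0)}+\sum_{j\ge0}(m_j-m_{j+1})_+.
\end{equation}
Fix $j$ with $h:=m_j-m_{j+1}>0$. Put $v:=\min\{(u-m_{j+1})_+,h\}$ and $\eta:=\eta_{x,2^j}$. By the definition of $m_j$ and $m_{j+1}$,
\begin{equation}\label{dens}
|A_j\cap\{v=h\}|\ge\ep4^j,\qquad|A_{j+1}\cap\{v>0\}|\le\ep4^{j+1}.
\end{equation}
Moreover $\eta=1$ on $A_j$, while $\eta'$ vanishes off $A_{j+1}$ and is bounded by $2^{-j}$.

\emph{Proof of \eqref{point1}.} Inequality \eqref{sob} for $\eta v$ gives
\[
\sqrt\ep\,2^jh\le S\big(\|u'\|_{L^1(\G\cap B(x,2^{j+1}))}+4\ep2^jh\big).
\]
Choose $N$ so that $8S\sqrt\ep\le1$. Then $h\le C2^{-j}\|u'\|_{L^1(\G\cap B(x,2^{j+1}))}$, and \eqref{tele} yields \eqref{point1}.

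\emph{Proof of \eqref{point2}.} Here we must also cut off the inner annuli. Let $\chi:=\chi_{x,2^{j-1-N},2^{j-1}}$ if $j>N$, and $\chi:=1$ otherwise. Set $w:=\chi\eta v$ and $a_i:=\|u'\|_{L^2(A_i)}$, with $a_i:=0$ for $i<0$. By \eqref{cut} and \eqref{dens},
\begin{equation}\label{up}
\|w'\|_2^2\le3\sum_{i=j-N}^{j+1}a_i^2+C\ep h^2,
\end{equation}
where $C$ is absolute. Let $b:=|\{w>h/2\}|$. Since $w=v$ on $A_j$ and $s(w)\le48\cdot4^j$, inequality \eqref{FK} for $(w-h/2)_+$ and for $w$ gives
\[
\frac{h^2}4\,\ep4^j\le F_4\,b\,\|w'\|_2^2,\qquad\frac{h^2}4\,b\le48F_4\,4^j\|w'\|_2^2 .
\]
Multiplying these, we find $\sqrt\ep\,h^2\le28F_4\|w'\|_2^2$. The error term in \eqref{up} is of order $\ep$, so it can be absorbed if $N$ is large in terms of $F_4$ only. Thus $h\le C\sum_{i=j-N}^{j+1}a_i$, and \eqref{tele} yields \eqref{point2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:current}]
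\emph{Necessity.} By \eqref{point2}, the functional $u'\mapsto-u(x)$ is bounded, uniformly in $x$, on a subspace of the $\ell^1$-sum of the spaces $L^2(A_j(x))$. By the Hahn--Banach theorem it is represented by a function $\theta$ satisfying \eqref{div} and \eqref{cur2}. In the same way, \eqref{point1} and the duality between weighted $L^1$ and $L^\infty$ spaces give \eqref{curinf}.

\emph{Sufficiency in (i).} Assume $C_0\ge1$, and let $0\le u\in H^1_c$ with $s:=s(u)\ge1$. Let $J$ be the least integer with $2^J\ge2C_0\sqrt s$. For a vertex $x$, test \eqref{div} with $\eta_{x,2^J}\min\{u,u(x)\}$. This gives
\[
u(x)\le C_0\sum_{j\le J+1}\|u'\|_{L^2(A_j(x))}+C_02^{-J}\sqrt s\,u(x),
\]
and the last term is at most $u(x)/2$. A point of $\G$ lies in $A_j(x)$ for at most $C4^j$ vertices $x$. By Minkowski's inequality,
\[
\Big(\sum_xu(x)^2\Big)^{1/2}\le C\sum_{j\le J+1}2^j\|u'\|_2\le C\sqrt s\,\|u'\|_2 .
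\]
Since $\|u\|_2^2\le C\sum_xu(x)^2+C\|u'\|_2^2$, we obtain $F_4<\infty$. Lemmas \ref{lem:FK} and \ref{lem:basic} give $\PP(\G)=[4,6)$.

\emph{Sufficiency in (ii).} By \eqref{div} and \eqref{curinf}, estimate \eqref{point1} holds at all vertices, hence at all points. The passage from \eqref{point1} to \eqref{sob} is classical (cf.\ \cite{HK}). By \eqref{vol}, $\int_\Omega(1+|x-y|)^{-1}dx\le C|\Omega|^{1/2}$ for every $\Omega\subset\G$. Integrating \eqref{point1} over $\{u\ne0\}$ therefore gives $\|u\|_1\le Cs(u)^{1/2}\|u'\|_1$. For the truncations \eqref{trunc} of $|u|$ this implies $4^ks_{k+1}\le C\|u\|_2\|u_k'\|_1$. Summing over $k$, we get $\|u\|_2^2\le C\|u\|_2\|u'\|_1$.
\end{proof}

The currents also give a short proof of a well-known consequence of the Faber--Krahn inequality, which we need later.

\begin{lemma}\label{lem:growth}
If $4\in\PP(\G)$, then $|\{d(x,\cdot)<r\}|\ge cr^2$ for every vertex $x$ and every $r\ge1$.
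\end{lemma}

\begin{proof}
Call this length $b$. Testing \eqref{div} with $(r-d(x,\cdot))_+$, we find
\[
r\le C\sum_{2^j\le2r}\min\{2^j,\sqrt b\}\le C\sqrt b\,\big(1+\log_+(r/\sqrt b)\big).
\]
Hence $r/\sqrt b$ is bounded.
\end{proof}

\section{Resistance balls: proof of Theorem \ref{thm:res}}\label{sec:res}

Put $a:=2/(p-4)>1$, so that $\sigma=1+1/a$, and let $\kappa:=\inf_{r>0}V_\M(r)/r^a$. This is finite, because a small resistance ball centred inside an edge is a bounded interval. We prove that
\begin{equation}\label{Fkappa}
\frac{\kappa^{-1/a}}{16\cdot256^{2a}}\le F_p\le\kappa^{-1/a}.
\end{equation}
The theorem then follows from Lemma \ref{lem:FK}, since $\mu_{p,\M}^{p-2}=p^2/(2K_p)^2$.

For the upper bound, assume $\kappa>0$. Let $u\in H^1_c$ and $x\in\M$. If $\kappa r^a>s(u)$, then $u$ vanishes at some $y$ with $R(x,y)<r$, so $u(x)^2\le r\|u'\|_2^2$. Hence $\|u\|_\infty^2\le(s(u)/\kappa)^{1/a}\|u'\|_2^2$, and $F_p\le\kappa^{-1/a}$.

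For the lower bound, fix $t>\kappa$ and $r_0$ with $V_\M(r_0)<tr_0^a$. Since $R\le d$, we have $V_\M(r)\ge r$, and so $V_\M(r)/r^a\to\infty$ as $r\to0$. Among the numbers $256^{-n}r_0$ there is therefore an $r$ with
\begin{equation}\label{good}
V_\M(r)<tr^a,\qquad V_\M(r/256)\ge t(r/256)^a .
\end{equation}
The function $\rho:=\sqrt R$ is a continuous distance on $\M$. Let $\ell:=\sqrt r$, and choose $x$ such that $W:=\{\rho(x,\cdot)<\ell\}$ has length less than $tr^a$. The open set $U:=\{\rho(x,\cdot)<\ell/2\}$ is bounded for $d$. Indeed, $W$ has finite length and contains the $d$-ball of radius $r/4$ about each point of $U$.

Let $y_1,\dots,y_n$ be a maximal family in $\partial U$ with mutual $\rho$-distances at least $\ell/8$. The $\rho$-balls of radius $\ell/16$ about these points are disjoint and lie in $W$. Hence $n\le256^a$ by \eqref{good}. As $\rho(x,y_i)=\ell/2$, there are functions $f_i$ with $\|f_i'\|_2\le1$, $f_i(y_i)=0$ and $f_i(x)\ge7\ell/16$. Define
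\[
u:=\big(\min_if_i-\ell/8\big)_+\ \text{ on }U,\qquad u:=0\ \text{ elsewhere}.
\]
By maximality, $\min_if_i\le\ell/8$ on $\partial U$. Thus $u\in H^1_c$, with $\|u'\|_2^2\le256^a$ and $s(u)\le tr^a$. Also $u\ge\ell/4$ on $\{\rho(x,\cdot)<\ell/16\}$. By \eqref{FK} and \eqref{good},
\[
\frac r{16}\,t\Big(\frac r{256}\Big)^a\le F_p\,(tr^a)^{1+1/a}\,256^a .
\]
Letting $t\downarrow\kappa$ proves \eqref{Fkappa}.\qed

\section{Unbounded defects: proof of Theorem \ref{thm:john}}\label{sec:john}

Let $M\ge2$ bound the diameters of the bounded faces. We use the following fact twice:
\begin{itemize}
\item[(S)] two vertices joined by a curve in $\R^2\setminus\U$ are joined by a simple path of $\G$ that stays within distance $M$ of the curve.
\end{itemize}
Indeed, each bounded face of a connected plane graph has connected boundary. So the edges met by the curve, together with the boundaries of the faces met by it, form a connected subgraph.

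\subsection{Two lemmas on paths}
The first lemma averages over perturbations of a given path.

\begin{lemma}\label{lem:tube}
Let $\gamma\subset\G$ be a simple path between vertices $x\ne y$.
\begin{enumerate}[label=(\roman*)]
\item Let $w:\R^2\to[1,\infty)$ be $1$-Lipschitz, with $w\le\delta$ on $\gamma$ and $w(x)=w(y)=1$. Then $|u(x)-u(y)|\le C\int_\G|u'|/w$ for all $u\in H^1_{\rm loc}(\G)$.
\item $R(x,y)\le C\big(\int_\gamma ds/\delta+\log(2+|\gamma|)\big)$.
\end{enumerate}
The constants depend only on $M$.
\end{lemma}

\begin{proof}
(i) We select vertices $x=z_0,\dots,z_n=y$ of $\gamma$, and write $w_i:=w(z_i)$. If $w_i<10$, then $z_{i+1}$ is the vertex following $z_i$. Otherwise it is the last vertex of $\gamma$ in $\overline B(z_i,w_i/10)$. In both cases
\begin{equation}\label{sep}
|z_k-z_i|\ge w_i/10\qquad\text{for }k\ge i+2.
\end{equation}
On $B_i:=B(z_i,w_i/4+M+2)$ we have $cw_i\le w\le Cw_i$. Together with \eqref{sep}, this shows that each point lies in at most $C$ of the discs $B_i$.

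Let $\omega$ be uniformly distributed in the unit disc, and put $\zeta_i:=z_i+\frac1{10}(w_i-20)_+\,\omega$. If $w_i<10$, the segment $\Sigma_i:=[\zeta_i,\zeta_{i+1}]$ is an edge of $\gamma$. Otherwise it lies in $B(z_i,w_i/4)$, which does not meet $\U$. By (S),
\[
|u(x)-u(y)|\le\sum_{i<n}\int_{\G\cap\{\dist(\cdot,\Sigma_i)\le M\}}|u'| .
\]
The probability that $\Sigma_i$ passes within distance $M$ of a given point is at most $C/w_i$. This is trivial if $w_i<100$. If $w_i\ge100$, divide $\Sigma_i$ into $\lceil w_i\rceil$ equal parts, each of length at most $1$, and note that each division point is uniformly distributed in a disc of radius at least $w_i/20$. Taking expectations, we obtain
\begin{equation}\label{chain}
|u(x)-u(y)|\le C\sum_{i<n}\frac1{w_i}\int_{\G\cap B_i}|u'| ,
\end{equation}
which proves (i).

(ii) Take $w(z):=\min\{\delta(z),1+|z-x|,1+|z-y|\}$. By \eqref{chain}, \eqref{vol}, the Cauchy--Schwarz inequality and bounded overlap, $R(x,y)\le Cn$. It remains to count the indices.

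By \eqref{sep}, each $A_j(x)$ contains at most $C$ points $z_i$ with $w_i=1+|z_i-x|$. So there are at most $C\log(2+|\gamma|)$ such indices, and the same holds with $y$ in place of $x$. For every other index $w_i=\delta(z_i)$, and then $\delta\le Cw_i$ on $B_i$. Also $|\gamma\cap B_i|\ge w_i/4$, since $w_i\le1+|z_i-x|$. Thus $\int_{\gamma\cap B_i}ds/\delta\ge c$. By bounded overlap there are at most $C\int_\gamma ds/\delta$ such indices.
\end{proof}

The second lemma produces good paths by conformal mapping. We use two classical facts \cite[Chapter 3]{La}. Let $D\subsetneq\R^2$ be a simply connected domain, $\phi$ a conformal map of $D$ onto the unit disc, and $\delta_D:=\dist(\cdot,\partial D)$. Koebe's theorem gives $1/\delta_D\le4|\phi'|/(1-|\phi|^2)$. Beurling's estimate says that Brownian motion started at $z$ reaches distance $r$ before leaving $D$ with probability at most $C(\delta_D(z)/r)^{1/2}$.

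\begin{lemma}\label{lem:geo}
There is $C_1\ge1$ such that any two vertices $x\ne y$ are joined by a simple path $\gamma\subset\G$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\int_\gamma ds/\delta\le C_1(R(x,y)+1)$;
\item for each $z\in\gamma$, every path of $\G$ from $x$ to $y$ meets $\overline B(z,C_1\delta(z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the set of points at $\ell^\infty$-distance less than $1/4$ from $\R^2\setminus\U$. It is open and connected. A point outside $D$ can be joined, outside $D$, to the centre of a unit square of $\U$, and from there to infinity through midpoints of missing edges. Hence $D$ is simply connected. These centres lie outside $D$, so $\delta_D\le\delta$ on $D$.

Choose $\phi$ with $\phi(x)=0$ and $\phi(y)=t\in(0,1)$, and let $\zeta:=\phi^{-1}([0,t])$. We first prove (i) and (ii) for the curve $\zeta$.

Put $f:=-\log(1-t\phi)$ and $\Lambda:=-\log(1-t^2)$. Then $f(y)-f(x)=\Lambda$ and $\iint_D|f'|^2=\pi\Lambda$. The mean value inequality on discs of radius $1/4$ gives $\int_\G|f'|^2ds\le C\Lambda$. Using $\operatorname{Re}f$ in the definition of $R$, we get $\Lambda\le CR(x,y)$. By Koebe's theorem,
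\[
\int_\zeta\frac{ds}\delta\le2\log\frac{1+t}{1-t}\le2\Lambda+2\log4 .
\]
This is (i).

Next let $z\in\zeta$, and let $\tilde\gamma\subset\G$ join $x$ to $y$ without passing through $z$. Renormalize $\phi$ so that $\phi(z)=0$ and $\phi(\zeta)$ is real. The curve $\phi(\tilde\gamma)$ and its mirror image in the real axis form a loop with odd winding number about $0$. By symmetry and conformal invariance, Brownian motion from $z$ hits $\tilde\gamma$ before leaving $D$ with probability at least $1/2$. Beurling's estimate gives $\dist(z,\tilde\gamma)\le C\delta(z)$, which is (ii).

Finally, let $\Pi:\R\to\R$ be continuous, equal to $n$ on $[n-\frac14,n+\frac14]$ for each $n\in\Z$, and affine in between. The map $\Pi\times\Pi$ sends $D$ into $\R^2\setminus\U$, fixes the vertices, and moves points by less than $1$. By (S) there is a simple path $\gamma$ from $x$ to $y$ within distance $M+1$ of $\zeta$. Since $\delta$ changes by a bounded factor over bounded distances, $\gamma$ inherits (ii). It also inherits (i): cut $\zeta$ into arcs of length between $1$ and $2$, and apply \eqref{vol} to their $(M+1)$-neighbourhoods.
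\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:john}]
(a)$\Rightarrow$(b). This follows from Theorem \ref{thm:current} and \eqref{vol}.

(c)$\Rightarrow$(a). Let $u\in H^1_c$, let $x$ be a vertex, and take a vertex $y$ far along the path given by (c). Apply Lemma \ref{lem:tube}(i) with
\[
w(z):=\min\big\{\max\{1,|z-x|/C_J\},\,1+|z-y|\big\}.
\]
As $y\to\infty$ we obtain \eqref{point1}, which implies \eqref{sob} as in Section \ref{sec:cur}.

(b)$\Rightarrow$(c). Fix $r_0>0$. For large $r$, each unbounded component of $\G\setminus\overline B(0,r_0)$ contains a $d$-ball of radius $r$ that is centred at a vertex and lies in $B(0,4r)$. By Lemma \ref{lem:growth} and \eqref{vol}, the number $n$ of these components is bounded independently of $r_0$. Choose $r_0$ so that $n$ is maximal, and choose infinite simple paths $\xi_1,\dots,\xi_n$, one in each component. By maximality, if finitely many closed discs are removed from $\G$, then every unbounded component of the remainder contains a tail of some $\xi_i$.

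Fix a vertex $x$ and $\ep\in(0,1/4)$. Call a disc $\overline B(z,r)$ \emph{small} if $1\le r\le\ep|z-x|$. Suppose that for each $i$ some small disc $\overline B(z_i,r_i)$ separates $x$ from a tail of $\xi_i$ in $\G$. Then the component $W$ of $x$ in the complement of these $n$ discs is bounded. Set
\[
\chi_i:=\chi_{z_i,r_i,|z_i-x|/2},\qquad u:=\min_i\chi_i\ \text{ on }W,\qquad u:=0\ \text{ elsewhere}.
\]
Then $u\in H^1_c$ and $u(x)=1$. Each $\chi_i'$ is supported in at most three of the sets $A_j(x)$. By \eqref{point2} and \eqref{cut},
\[
1\le Cn\big(\log\tfrac1{2\ep}\big)^{-1/2}.
\]
Fix $\ep$, independent of $x$, so small that this is false. Then there is a path $\xi_i$ whose tail is not separated from $x$ by any small disc.

Given an integer $L$, choose a vertex $y$ from which on $\xi_i$ stays outside $\overline B(x,2L)$. Let $\gamma$ be the path from $x$ to $y$ given by Lemma \ref{lem:geo}, and let $z$ lie on one of its first $L$ edges. If $\overline B(z,C_1\delta(z))$ were small, it would lie in $\overline B(x,2L)$ and separate $x$ from $y$, hence from a tail of $\xi_i$. Therefore $|z-x|\le C_1\delta(z)/\ep$. A diagonal argument as $L\to\infty$ gives (c).

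\emph{The powers $p>4$.} Let $a=2/(p-4)$, and suppose that $p$ is critical. By Theorem \ref{thm:res}, for $r\ge1$ the ball $\{R(x,\cdot)<r\}$ meets at least $cr^a$ edges. Their endpoints $y$ satisfy $R(x,y)\le4r$, so $d_\delta(x,y)\le5C_1r$ by Lemma \ref{lem:geo}(i). This gives the stated growth.

Conversely, assume that growth. Let $0\le u\in H^1_c$ with $s:=s(u)\ge1$, and let $x$ be a vertex with $u(x)>0$. The component of $x$ in $\{u>0\}$ contains at most $s+1$ vertices. Hence some simple path $\gamma$ from $x$ to another vertex satisfies $\int_\gamma ds/\delta\le Cs^{1/a}$ and meets a zero of $u$. Stop $\gamma$ at the first vertex $y$ at or after its first zero. Then $|\gamma|\le s+1$ and $u(y)\le\|u'\|_2$. By Lemma \ref{lem:tube}(ii),
\[
u(x)^2\le C\big(s^{1/a}+\log(3+s)\big)\|u'\|_2^2\le Cs^{1/a}\|u'\|_2^2 .
\]
The same bound follows for $\|u\|_\infty^2$. Since $\sigma=1+1/a$, we conclude that $F_p<\infty$.
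\end{proof}

\section{Existence results: proof of Theorems \ref{thm:gap} and \ref{thm:horn}}\label{sec:ex}

In this section $\ep:=10^{-4}$. Let $g:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and unbounded, with $g(t)\le t$ and $g(t)/t$ nonincreasing. The \emph{horn} $\T_g$ is the subgraph of $\Gamma$ induced by the vertices $(i,j)$ with $i\ge0$ and $0\le j\le\ep g(i)$. It has exactly one defect. Let $\T_g^-$ be its mirror image in the horizontal axis.

A nonempty bounded open set $\Omega\subset\G$ is \emph{regular} if its boundary is finite and contains no vertex. We denote by $P$ the number of its boundary points. Almost every nonempty superlevel set of a nonnegative function in $H^1_c$ is regular. An edge that meets $\Omega$ either has an endpoint in $\Omega$ or contains two boundary points. Thus
\begin{equation}\label{count}
|\Omega|\le4\,\#\{\text{vertices in }\Omega\}+P/2 .
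\end{equation}

\subsection{An existence criterion}

\begin{proposition}\label{prop:ex}
Let $\G$ be a defected grid with $\T_g\subset\G\subset\T_g\cup\T_g^-$. Suppose that, for each $L$, all but finitely many vertices are endpoints of both a horizontal and a vertical segment of length $L$ contained in $\G$. Then $\G$ satisfies \textup{(E)}.
\end{proposition}

\begin{proof}
We show that a function located far away can be moved to the tip of the horn with a definite gain of energy.

\emph{Step 1: perimeters at infinity.} Let $I(s):=\max\{2,\sqrt{s/2}\}$ and fix $s_0>0$. Let $\Omega$ be regular, with $|\Omega|\le s_0$, and sufficiently far from the origin in terms of $s_0$. By the hypothesis with $L>s_0$, the row and the column of each vertex of $\Omega$ contain a boundary point. So $\Omega$ has at most $P^2/4$ vertices, and $P\ge2$ whether or not it has any. By \eqref{count}, $P\ge I(|\Omega|)$.

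\emph{Step 2: perimeters at the tip.} Write $|y|_1=|y_1|+|y_2|$. Let $n(t)\ge1$ be the number of points of $\G$ with $|y|_1=t$, and let $v(t):=\int_0^tn$ be the length of $\G\cap\{|y|_1<t\}$. For noninteger $t$ we have $n(t)\le4\lfloor\ep g(t)\rfloor+1$. In particular $n(t)=1$ if $\ep g(t)<1$.

If $\ep g(t)\ge1$, then at least $\ep g(t/2)\ge\ep g(t)/2$ rows of $\T_g$ contain the segment $\lceil t/2\rceil\le y_1\le3t/4$ within $\{|y|_1<t\}$. Hence
\begin{equation}\label{hornvol}
v(t)\ge\ep\,t\,g(t)/16 ,
\end{equation}
and so $n(t)^2\le25\ep^2g(t)^2\le400\ep\,v(t)\le v(t)/8$. In both cases $n(t)\le I(v(t))/2$.

\emph{Step 3: rearrangement.} Let $w\ge0$ be piecewise affine and compactly supported, with $s(w)\le s_0$ and support as far away as in Step 1. Let $m(h):=|\{w>h\}|$, and let $\bar w$ be the decreasing rearrangement of $w$ on $[0,\infty)$. As in \cite{AST}, the coarea formula and the Cauchy--Schwarz inequality give
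\[
\|w'\|_2^2\ge\int_0^{\max w}\frac{I(m(h))^2}{|m'(h)|}\,dh=\int_0^\infty I(s)^2|\bar w'(s)|^2ds .
\]
The function $w^*(y):=\bar w(v(|y|_1))$ is equimeasurable with $w$. By Step 2,
\begin{equation}\label{gain}
\|(w^*)'\|_2^2=\int_0^\infty n(t)^3|\bar w'(v(t))|^2dt\le\tfrac14\|w'\|_2^2 .
\end{equation}

\emph{Step 4: minimizing sequences.} Let $(p,\mu)$ be as in (E). We claim that there is a minimizing sequence $(u_k)$, bounded in $H^1$, with $\inf_k\|u_k'\|_2>0$. If $\mu>\mu_{p,\G}$, this follows from $\E_\G(\mu)<0$ and \eqref{1d}.

If $\mu=\mu_{p,\G}$ and some $q<p$ is critical, take an optimizing sequence of mass $\mu$ for \eqref{GN}. Then $\|u_k\|_p^p=(\frac p2+o(1))\|u_k'\|_2^2$. By \eqref{1d} the sequence is bounded in $H^1$, so its energy tends to $0=\E_\G(\mu)$. By \eqref{GN} for the power $q$,
\[
\|u_k\|_p^p\le C\|u_k\|_\infty^{p-q}\|u_k'\|_2^2 .
\]
Thus $\|u_k\|_\infty\ge c$, and \eqref{1d} proves the claim. By density we may take the $u_k$ nonnegative, piecewise affine and compactly supported.

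\emph{Step 5: compactness.} Along a subsequence, $u_k\to u$ weakly in $H^1$ and locally uniformly. Suppose that $u=0$, and fix $h\in(0,1)$. The functions $w_k:=(u_k-h)_+$ satisfy $s(w_k)\le\mu/h^2$, and their supports leave every compact set. Since the $u_k$ are uniformly bounded, $u_k^p-w_k^p\le Ch^{\min\{1,p-2\}}u_k^2$. The mass of $w_k^*$ is at most $\mu$. By \eqref{scal2}, $\E_\G\le0$ and \eqref{gain}, for large $k$
\[
\E_\G(\mu)\le E(w_k^*,\G)\le E(u_k,\G)-\tfrac38\|u_k'\|_2^2+Ch^{\min\{1,p-2\}} .
\]
Letting $k\to\infty$ and then $h\to0$ contradicts Step 4.

So $u$ has mass $\nu\in(0,\mu]$. The Brezis--Lieb lemma gives $E(u_k,\G)=E(u,\G)+E(u_k-u,\G)+o(1)$, and $\|u_k-u\|_2^2\to\mu-\nu$. Applying \eqref{scal2} to $u_k-u$, we get $E(u,\G)\le\frac\nu\mu\E_\G(\mu)$. By the strict case of \eqref{scal2}, $\nu=\mu$, and $u$ is a ground state.
\end{proof}

\subsection{Horns}

\begin{lemma}\label{lem:horn}
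A power $p$ is critical on $\T_g$ if and only if $\liminf_{t\to\infty}g(t)\,t^{-\frac{6-p}{p-2}}>0$.
\end{lemma}

\begin{proof}
The condition is equivalent to $t^2\le C(tg(t))^\sigma$ for all $t\ge1$. For large $t$, the function $u(y)=(2t-y_1)_+$ satisfies $\|u'\|_2^2\le s(u)\le Ctg(t)$, and $\|u\|_2^2\ge ct^3g(t)$ by \eqref{hornvol}. So the condition is necessary for \eqref{FK}.

Conversely, let $t\ge1$ and let $\Omega$ be regular with $|\Omega|\le tg(t)$. We claim that $|\Omega|\le CtP$. This is clear if $P\ge\ep g(t)$, so assume $P<\ep g(t)$. The rows of $\T_g$ are half-lines, hence the vertices of $\Omega$ lie in at most $P$ rows. A column with abscissa at least $t$ has more than $P$ vertices, so if it contains a vertex of $\Omega$ it also contains a boundary point. Thus $\Omega$ has at most $P(P+t+1)\le3tP$ vertices, and \eqref{count} proves the claim.

The coarea formula for $u^2$ now gives $\|u\|_2^2\le Ct\|u\|_2\|u'\|_2$ whenever $s(u)\le tg(t)$. If $s(u)\ge1$, choose $t\ge1$ with $tg(t)=s(u)$. The condition then yields \eqref{FK}.
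\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
By Lemma \ref{lem:basic} no other sets can occur. Every horn satisfies (E), by Proposition \ref{prop:ex}. Let $\alpha:=(6-p_*)/(p_*-2)\in(0,1]$. Set $g(t)=t$ on $[0,1]$, and for $t\ge1$ let $g(t)$ be one of
\[
t^\alpha,\qquad\frac{t^\alpha}{1+\alpha\log t},\qquad1+\log t .
\]
By Lemma \ref{lem:horn}, $\PP(\T_g)$ is $[p_*,6)$, $(p_*,6)$ and $\emptyset$, respectively.
\end{proof}

\subsection{Rooms with logarithmically many doors}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
(i) Let $n:=\#A$ and $P:=\#\partial A\ge1$. We may assume that $n$ is large and $P\le\sqrt n$. Let $z_e$ be the midpoint of the edge $e$. Put $u:=\min_{e\in\partial A}\chi_{z_e,1,n^{1/8}}$ on the edges with both endpoints in $A$, and $u:=0$ elsewhere. Then $u\in H^1_c$, $s(u)\le2n$, and $\|u'\|_2^2\le CP/\log n$ by \eqref{cut}. Moreover $u=1$ on a set of length at least $(n-P)/2-12Pn^{1/4}\ge n/4$. Inequality \eqref{FK} with $p=4$ gives $P\ge c\log n$.

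(ii) Let $\T$ be the horn with $g(t)=t$, so that $4\in\PP(\T)$. For $k\ge1$ put $L_k:=k2^k$ and $X_k:=4^k/\ep$. Let $Q_k'\subset\T$ be the square subgrid with $L_k\times L_k$ vertices and lower left corner $(X_k,0)$. Let $Q_k:=Q_k'-(0,L_k)$. Join $Q_k$ to $Q_k'$ by $k$ \emph{doors}, namely the edges from $(X_k+i2^k,-1)$ to $(X_k+i2^k,0)$ with $0\le i<k$. Let $Y_k$ be the union of the two squares and their doors, and define
\[
\G:=\T\cup\bigcup_{k\ge1}Y_k .
\]
Proposition \ref{prop:ex} applies, so (E) holds. The vertex set $A_k$ of $Q_k$ satisfies $\#A_k\ge4^k$ and $\#\partial A_k=k$. Let $u$ equal $1$ on $Q_k$, be affine on its doors and vanish elsewhere. Then $\|u'\|_1=k$ and $\|u\|_q^q\ge4^k$, so all the Sobolev inequalities fail. It remains to prove that $F_4<\infty$ on $\G$.

For a square subgrid $Q$ with $L\times L$ vertices, $L\ge2$, let $u_Q$ be the mean of $u$ over the vertices. We use two standard estimates, with absolute constants:
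\begin{equation}\label{square}
\|u-u_Q\|_{L^2(Q)}\le C\|u'\|_{L^1(Q)},\qquad\|u-u_Q\|_{L^\infty(Q)}^2\le C\log L\;\|u'\|_{L^2(Q)}^2 .
\end{equation}
The first is the Sobolev--Poincar\'e inequality in a square, applied to the bilinear interpolation of the vertex values. The second says that effective resistances in $Q$ are $O(\log L)$ \cite{CRRST}. We claim that
\begin{equation}\label{sieve}
|u_{Q_k}-u_{Q_k'}|\le C\|u'\|_{L^2(Y_k)},\qquad\text{with $C$ independent of $k$.}
\end{equation}
Split the top $2^k$ rows of $Q_k$ into $k$ disjoint squares $S_i$ with $2^k\times2^k$ vertices. Each $S_i$ contains the lower endpoint $x_i$ of one door. By \eqref{square},
\[
\frac1k\sum_i|u(x_i)-u_{S_i}|\le\frac{C\sqrt k}k\sum_i\|u'\|_{L^2(S_i)}\le C\|u'\|_{L^2(Q_k)} .
\]
The vertex means over any two rows of $Q_k$ differ by at most $L_k^{-1}\|u'\|_{L^1(Q_k)}\le C\|u'\|_{L^2(Q_k)}$. Hence $|u_{Q_k}-\frac1k\sum_iu(x_i)|\le C\|u'\|_{L^2(Q_k)}$. The same holds for $Q_k'$ and the upper endpoints of the doors. Integrating $u'$ along the doors gives \eqref{sieve}.

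Now let $u\in H^1_c(\G)$ with $s:=s(u)\ge1$. By \eqref{square}, $\|u-u_{Q_k}\|_{L^2(Q_k)}^2\le Cs\|u'\|_{L^2(Q_k)}^2$. If $|Q_k|\ge2s$, then $u$ vanishes on half of $Q_k$, and so $|Q_k|u_{Q_k}^2\le Cs\|u'\|_{L^2(Q_k)}^2$. If $|Q_k|<2s$, then \eqref{sieve} gives
\[
|Q_k|u_{Q_k}^2\le2|Q_k'|u_{Q_k'}^2+Cs\|u'\|_{L^2(Y_k)}^2\le C\|u\|_{H^1(Q_k')}^2+Cs\|u'\|_{L^2(Y_k)}^2 .
\]
In both cases, and including the doors, we obtain
\[
\|u\|_{L^2(Y_k)}^2\le C\|u\|_{L^2(Q_k')}^2+Cs\|u'\|_{L^2(Y_k)}^2 .
\]
The sets $Y_k$ are disjoint. Summing over $k$ and using \eqref{FK} on $\T$, we conclude that $\|u\|_2^2\le Cs\|u'\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:channel}}\label{sec:ch}

Let $\mu$ be small; no constant below depends on it. Set
\[
e:=\min_i\E_{\LL_i}(\mu),\qquad\lambda:=-\frac{2e}\mu,\qquad\ell:=\mu^{-\frac{p-2}{6-p}},\quad\text{so that }(\mu/\ell)^\sigma=\ell^{-2}.
\]
Compactly supported functions on $\LL_i$ can be translated far into $\CC_i$, hence $\E_\G(\mu)\le e$. By \eqref{1d}, on any of our graphs a function $u$ of mass $\mu$ and nonpositive energy satisfies
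\begin{equation}\label{apriori}
\|u'\|_2^2+\|u\|_p^p\le C\mu\ell^{-2}.
\end{equation}
On $\LL_i$, a tent function of mass $\mu$ and width $A\ell$ has energy at most $\mu\ell^{-2}(CA^{-2}-cA^{-\sigma})$. Taking $A$ large and using \eqref{apriori}, we find $c\ell^{-2}\le\lambda\le C\ell^{-2}$.

Let $u\ge0$ on $\G$ have mass $\mu$ and $E(u,\G)\le e$. We claim that $t:=\max_\B u=0$. Suppose that $t>0$, and write $J(X):=E(u,X)+\frac\lambda2\|u\|_{L^2(X)}^2$. Then
\begin{equation}\label{sumJ}
J(\B)+\sum_iJ(\CC_i)\le0 .
\end{equation}

\emph{The channels.} On $\LL_i$ put $\psi(y):=t\min\{1,(2-|y\cdot\tau_i-b_i|/\ell)_+\}$, where $\tau_i,b_i$ define $\CC_i$. Then $\psi=t\ge u$ on the mouth, $\|\psi\|_2^2\le Ct^2\ell$ and $\|\psi'\|_2^2\le Ct^2/\ell$. Define $v\in H^1(\LL_i)$ as $\max\{u,\psi\}$ on $\CC_i$ and as $\psi$ elsewhere. Its mass $\nu$ and its derivative satisfy
\[
\nu\le\|u\|_{L^2(\CC_i)}^2+\|\psi\|_2^2,\qquad\|v'\|_2^2\le\|u'\|_{L^2(\CC_i)}^2+\|\psi'\|_2^2 .
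\]
By \eqref{scal} on $\LL_i$,
\[
\frac12\|v'\|_2^2+\frac\lambda2\nu\ge\frac1p\Big(\frac\mu\nu\Big)^\sigma\|v\|_p^p\ge\frac1p\Big(1-\frac{\sigma\|\psi\|_2^2}\mu\Big)\|u\|_{L^p(\CC_i)}^p .
\]
Together with \eqref{apriori}, this gives
\begin{equation}\label{JC}
J(\CC_i)\ge-Ct^2/\ell .
\end{equation}

\emph{The grid $\B$.} Let $H:=\|u'\|_{L^2(\B)}^2+\lambda\|u\|_{L^2(\B)}^2$ and fix $\beta>0$. Consider the resistance ball in $\B$ of radius $\beta\ell$ about a point where $u=t$. Either $u\le t/2$ somewhere in this ball, or $u>t/2$ throughout it. Hence
\[
H\ge\frac{t^2}4\min\Big\{\frac1{\beta\ell},\,\lambda V_\B(\beta\ell)\Big\}=\frac{t^2}{4\beta\ell}.
\]
The equality holds once $\mu$ is small in terms of $\beta$, because $V_\B(r)/r\to\infty$. On the other hand $H\le C\mu\ell^{-2}$ by \eqref{apriori}. Thus $t^2\le C\beta\mu/\ell$, and $t^{p-2}\le C\beta^\sigma\lambda\le\lambda/2$ if $\beta$ is small. It follows that
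\[
J(\B)\ge\frac H4\ge\frac{t^2}{16\beta\ell}.
\]
For $\beta$ small enough this contradicts \eqref{sumJ} and \eqref{JC}. The claim is proved.

So $u$ vanishes on $\B$, and its restriction to $\CC_i$ extends by zero to $\LL_i$. Summing \eqref{scal2} over the channels gives $E(u,\G)\ge e$. Therefore $\E_\G(\mu)=e$, and the modulus of a ground state would vanish on $\B$. But a nonnegative solution of the stationary equation with Kirchhoff conditions has zero derivative in every direction at each of its zeros. By uniqueness for the Cauchy problem it would vanish identically, which is impossible.\qed

\end{document}
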